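\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathcal R}
\begin{document}

\title{Phantom Matter and Arbitrary Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravity coupled to a perfect fluid and one scalar field with negative kinetic energy, the two being free to exchange energy, is known to admit every Einstein metric as a solution if $\rho-P=\Lambda/4\pi G$. It is shown that the restrictions on the metric and on the density both disappear once an arbitrarily small error is allowed. On any compact region, every globally hyperbolic metric is a $C^{1,\alpha}$ limit of smooth exact solutions. The fluid may have any barotropic equation of state with sound speed strictly between zero and that of light, and its density may be kept close to any assigned function. For sufficiently dense radiation the motion may be assigned as well. The result is false for convergence in $C^2$.
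\end{abstract}

\section{Introduction}

A theory is informative to the extent that it forbids something. By this standard there is reason to worry about the creation field of Hoyle and Narlikar \cite{HN}, which returned to cosmology as the phantom \cite{Caldwell}. In units with $8\pi G=1$ and signature $(-+++)$, the equations for such a field $C$ and a perfect fluid are
\begin{equation}\label{E}
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=(\rho+P)U_\mu U_\nu+Pg_{\mu\nu}-\partial_\mu C\,\partial_\nu C+\tfrac12g_{\mu\nu}(\partial C)^2 .
\end{equation}
Gibbons \cite{Gibbons} observed that any metric with $R_{\mu\nu}=\Lambda g_{\mu\nu}$ solves (\ref{E}) if $\rho$ and $P$ are constants with $\rho-P=2\Lambda$. The fluid follows an arbitrary irrotational geodesic congruence, up to its first caustic. As in his paper, we impose (\ref{E}) and nothing else. In particular $C$ need not obey the wave equation, and $\Box C$ measures the creation of matter.

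Closely related constructions, with a scalar field equal to proper time along geodesics, have since been found in ghost condensate, higher order and mimetic theories \cite{Mukohyama,Charmousis,Allahyari}. There too the metric is taken from a solution of the ordinary Einstein equations. Our purpose is to show that the indeterminacy of (\ref{E}) goes much further, and affects the metric itself.

\begin{theorem}\label{T1}
Let $P(\rho)$ be smooth on an open interval $I$, with $\rho+P>0$ and $0<dP/d\rho<1$. Let $(M,g_0)$ be any smooth globally hyperbolic four-dimensional spacetime, $K\subset M$ a compact set, and $\rho_0:M\to I$ any smooth function. For all $\epsilon>0$ and $0<\alpha<1$ there is a $C^\infty$ solution $(g,\rho,U,C)$ of (\ref{E}) on a neighbourhood of $K$ such that
\[
\|g-g_0\|_{C^{1,\alpha}(K)}+\sup_K|\rho-\rho_0|+\sup_K|C|<\epsilon .
\]
\end{theorem}

\begin{theorem}\label{T2}
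Let $P=\rho/3$ and let $U_0$ be any smooth unit timelike field on $(M,g_0)$. If $\rho_0$ exceeds a constant depending only on $g_0$, $U_0$ and $K$, the solution in Theorem \ref{T1} can also be made to satisfy $\sup_K|U-U_0|<\epsilon$.
\end{theorem}

No field equation, energy condition, symmetry or smallness is asked of $g_0$. The region may be as large as one likes, and the solutions have no caustics in it. One may take $\rho_0$ to be any constant in $I$, unrelated to the curvature. The flow in Theorem \ref{T2} may rotate and accelerate.

The closest earlier work concerns the back-reaction of short waves \cite{CB,Burnett}. Huneau and Luk \cite{HL}, with a symmetry, and Touati \cite{Touati}, without one, obtain small solutions of the Einstein--null dust equations as uniform limits of vacuum solutions. Their limits must satisfy field equations, and their phases must be free of caustics. Green and Wald \cite{GW} show by example that back-reaction need not be trace-free if the matter violates the weak energy condition. For a single equation, that of prescribed Riemannian scalar curvature, Touati and Wan \cite{TW} construct oscillating approximations of arbitrary order and correct them to exact solutions.

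We borrow from Nash \cite{Nash} the idea of removing a positive defect by waves, and from convex integration for fluids \cite{DS} the use of shear waves to produce a mean stress. The rescaling of phases to avoid resonances comes from \cite{HL}. The passage from an accurate approximation to an exact solution follows the pattern of Gu\`es \cite{Gues}. The main new step is in Section \ref{cancel}, where the one function $C$ is made to cancel both polarizations of the gravitational waves that it would otherwise emit. This allows the phases to be purely local, and so removes any restriction on the size of the region.

\section{Fluids and short waves}

A globally hyperbolic metric has the form $-N^2dt^2+q_t$ on $\mathbb R\times\Sigma$ \cite{BS}. After a shift of $t$, the set $K$ lies inside $[0,T]\times B$ for a compact submanifold $B\subset\Sigma$. If $B$ has a boundary we double it and extend $N,q_t,\rho_0,U_0$ smoothly from a neighbourhood of $K$, there being no equation to preserve. We may therefore assume that $M=[0,T]\times\Sigma$ with $\Sigma$ closed.

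Norms and distances refer to a fixed Riemannian metric $e$. For small $r$, $M$ has a cover by balls of radius $r$ such that each doubled ball meets at most $n_0$ of the other doubled balls, with $n_0$ independent of $r$. We call this a fine cover.

We write $\xi\eta$ for the symmetrized tensor product and $\xi\cdot\eta$ for the inner product. For a symmetric tensor $F$, $F(\xi)$ is its contraction with $\xi$ and $\bar F=F-\frac12(\tr F)g$. We call $F$ transverse to $\xi$ if $\bar F(\xi)=0$. With $h=\rho+P$, equation (\ref{E}) says that the defect
\begin{equation}\label{S}
S=Q-\Ric(g)-dC\,dC,\qquad Q=h\,UU+\tfrac12(\rho-P)g,
\end{equation}
vanishes. Its trace is $\tr S=\rho-3P-R-(\partial C)^2$.

Let $H(x,\theta)$ be $2\pi$-periodic in $\theta$ and let $\xi=du$. Adding $\lambda^{-2}H(x,\lambda u)$ to the metric changes it by $O(\lambda^{\alpha-1})$ in $C^{1,\alpha}$. It changes the Ricci tensor by $\R(\xi)\partial_\theta^2H+O(1/\lambda)$, where
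\[
\R(\xi)H=-\tfrac12(\xi\cdot\xi)H+\xi\,\bar H(\xi).
\]
If $\xi$ is not null and $F(x,\theta)$ has zero mean in $\theta$, we can solve $\partial^2_\theta H=-2F/(\xi\cdot\xi)$. The change in the Ricci tensor is then
\begin{equation}\label{absorb}
F-\frac{2\,\xi\,\bar F(\xi)}{\xi\cdot\xi}+O(1/\lambda).
\end{equation}
We call this operation absorbing $F$. In particular, for non-null $\xi$ every transverse tensor is in the range of $\R(\xi)$.

If $\xi$ is null, the range of $\R(\xi)$ consists of all products $\xi\eta$. Let $\pi F$ be the trace-free part of the restriction of $F$ to the plane orthogonal to $\xi$ and $U$. Then \emph{a transverse $F$ with $\pi F=0$ is in the range}. Indeed $F(\xi)=\frac12(\tr F)\xi$ implies that $F(\xi)$ annihilates $\xi^\perp$ and that the trace of $F$ over the plane is zero. Hence $F$ vanishes on $\xi^\perp\times\xi^\perp$ and is divisible by $\xi$.

The fluid is conveniently described by the covector $\psi=U/\zeta$, where $d\ln\zeta=dP/h$ \cite{Freistuhler}. Its stress tensor is $\bar Q$, and with $s^2=dP/d\rho$ one finds
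\[
A^{\mu\nu\sigma}\equiv\frac{\partial\bar Q^{\mu\nu}}{\partial\psi_\sigma}
=h\zeta\Bigl(g^{\mu\nu}U^\sigma+g^{\mu\sigma}U^\nu+g^{\nu\sigma}U^\mu+(3+s^{-2})U^\mu U^\nu U^\sigma\Bigr).
\]
The symmetric matrix $A(\xi)=\xi_\mu A^\mu$ has the quadratic form
\begin{equation}\label{A}
h\zeta\Bigl((U\cdot\xi)\bigl(|v_\perp|^2+s^{-2}(U\cdot v)^2\bigr)+2(U\cdot v)\,\xi_\perp\cdot v_\perp\Bigr),
\end{equation}
where $\perp$ is the projection orthogonal to $U$. Since $0<s<1$, \emph{$A(\xi)$ is definite for every timelike or null $\xi\neq0$}. If $Q'v$ is the variation of $Q$ under $\delta\psi=v$, then $\overline{Q'v}(\xi)=A(\xi)v$ and $\pi Q'v=0$.

\section{Making room for the phantom}

We call a smooth configuration $(g,\psi,C)$ \emph{short} if its defect is positive definite and trace-free. With an unlimited supply of phantom fields, Nash's smooth embedding theorem would write such a defect as $\sum dC_a\,dC_a$ and finish the job. We have only one, and must remove the defect by waves. First we show that short configurations are plentiful.

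\begin{proposition}\label{P1}
There are short configurations with $\rho=\rho_0$ for which $\|g-g_0\|_{C^{1,\alpha}}$ and $\sup|C|$ are arbitrarily small. In the setting of Theorem \ref{T2}, $\sup|U-U_0|$ can be made arbitrarily small too.
\end{proposition}

Start with $g_0$, $\rho_0$, any $U_0$ and $C=0$. We perform finitely many operations of three kinds. Each involves a frequency, chosen after all the earlier ones and so large that the errors, and the changes in $g$ and $C$, are as small as we wish. After each change of metric $U$ is rescaled to unit length.

\medskip\noindent\emph{(a) Lowering the trace.}
Let $\xi=du$ be non-null on the support of a function $a$. Adding $\lambda^{-1}a\sin\lambda u$ to $C$ increases $(\partial C)^2$ by $\frac12a^2\xi\cdot\xi+\phi(x,\lambda u)+O(1/\lambda)$, where
\begin{equation}\label{phi}
\phi=2a\,\xi\cdot dC\cos\theta+\tfrac12a^2\,\xi\cdot\xi\cos2\theta .
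\end{equation}
By (\ref{absorb}), absorbing $F=-\phi g/6$ changes $R$ by $-\phi+O(1/\lambda)$. Together the two changes lower $\tr S$ by $\frac12a^2\xi\cdot\xi+O(1/\lambda)$.

Choose finitely many pairs $(a_i,u_i)$ with spacelike $\xi_i$ such that $\sum\frac12a_i^2\xi_i\cdot\xi_i>\tr S+3$ everywhere, and apply them in turn. We reach $\tr S<-2$. Each step adds a bounded amount to $dC$ and $\Ric$. These therefore have bounds depending only on $g_0$ and $\rho_0-3P(\rho_0)$, and not on the frequencies.

\medskip\noindent\emph{(b) Stirring the fluid.}
Let $\eta$ be a covector field which is spacelike near the support of a function $\chi$. We claim that, without changing $C$, we can add to $S$ a trace-free tensor $Y\ge\chi^2\eta\eta$, up to an arbitrarily small uniform error.

Near the support of $\chi$ write $U=\frac12(\ell_++\ell_-)$, with $\ell_\pm$ null and in the plane of $U$ and $\eta$. Take a fine cover of that support. Choose cut-offs $0\le\chi_k\le1$, $k=1,\dots,n$, supported in the doubled balls and equal to one on the balls. Let $u_k$ be a linear function of local coordinates whose gradient, at the centre of the $k$th ball, is a unit spacelike covector orthogonal to $\ell_\pm$. For a constant $\beta$ put
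\[
b_k=\beta\sum_{i\le k}\chi_i\cos\lambda_iu_i,\qquad
I_k=\bigl\langle e^{2\beta\chi_k\cos\theta}\bigr\rangle\ge1,
\]
where brackets denote the mean over $\theta$. Replace $U$ by $\frac12(e^{b_n}\ell_++e^{-b_n}\ell_-)$, and define
\[
X=\frac h4\sum_\pm\ell_\pm\ell_\pm,\qquad
X_k=\frac h4\Bigl(\prod_{i>k}I_i\Bigr)\sum_\pm e^{\pm2b_k}\ell_\pm\ell_\pm .
\]
The change in $Q$ is $X_n-X$. Moreover $X_k-X_{k-1}=F_k(x,\lambda_ku_k)$, where
\[
F_k=\frac h4\Bigl(\prod_{i>k}I_i\Bigr)\sum_\pm e^{\pm2b_{k-1}}\bigl(e^{\pm2\beta\chi_k\cos\theta}-I_k\bigr)\ell_\pm\ell_\pm
\]
has zero mean and is supported in the $k$th doubled ball. Because the overlap is bounded, $\bar F_k(du_k)=O(r)$ with a constant independent of $r$ and of the frequencies.

Absorb $F_1,\dots,F_n$ in turn. By (\ref{absorb}) and the bounded overlap, the Ricci tensor changes by $X_n-X_0+O(r)$. Hence $S$ changes by $Y+O(r)$, where
\[
Y=X_0-X=\Bigl(\prod_kI_k-1\Bigr)X .
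\]
This is trace-free and positive semi-definite. On the support of $\chi$ the product is at least $\langle e^{2\beta\cos\theta}\rangle$, and $\eta\eta$ is bounded by a multiple of $X$. Choosing first $\beta$ large and then $r$ small proves the claim.

Any constant multiple of $e$ is bounded above by a finite sum $\sum\chi_i^2\eta_i\eta_i$ with spacelike $\eta_i$. By repeating the operation we can therefore make $S$ as positive as we please, while changing $\tr S$ by less than one and leaving $C$ alone.

\medskip\noindent\emph{(c) Removing the trace exactly.}
Suppose that $\tr S<0$. Define the smooth function $a>0$ by $\frac12a^2\,dt\cdot dt=\tr S$, add $\lambda^{-1}a\sin\lambda t$ to $C$, and replace $g$ by $\Omega^2g$. Put $m=\rho_0-3P(\rho_0)$. Since $R(\Omega^2g)=\Omega^{-3}(R\Omega-6\Box\Omega)$, the new defect is trace-free precisely when
\[
6\Box\Omega=\bigl(R+(\partial C)^2\bigr)\Omega-m\Omega^3=\bigl(m+\phi(x,\lambda t)+O(1/\lambda)\bigr)\Omega-m\Omega^3 ,
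\]
with $\phi$ as in (\ref{phi}). Write $\Omega=1+\lambda^{-2}\omega(x,\lambda t)+z$, where $\omega$ is periodic and $6(dt\cdot dt)\partial_\theta^2\omega=\phi$. Then $z$ obeys a semilinear wave equation on the fixed metric $g$, with a source of size $O(1/\lambda)$.

The coefficients and the source oscillate only in $t$, so these bounds survive spatial differentiation. For zero initial data and large $\lambda$, the energy estimate gives a smooth solution on $M$ with $(z,\partial_tz)=O(1/\lambda)$ in $H^4\times H^3$. Sobolev's inequality and the equation then give $z=O(1/\lambda)$ in $C^2$. Thus the trace is removed. The change in $S$ is bounded by a constant depending only on $g_0$ and the previous values of $\sup|dC|$ and $\sup|\tr S|$.

\medskip
To prove Proposition \ref{P1}, apply (a). This fixes a bound for the effect of (c) which is valid however strongly we stir. Use (b) to make $S$ positive by more than this bound, and then apply (c).

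For radiation omit (b). Since $m=0$, after (a) and (c) the tensor $\Ric+dC\,dC$ has a bound depending only on $g_0$, and $U$ is close to $U_0$. The tensor $Q=\frac43\rho_0(UU+\frac14g)$ is positive definite, so $S>0$ once $\rho_0$ is large enough. This completes the proof.

\section{Phantom radiation}

Both theorems now follow from the next statement, whose proof occupies this section and the next two.

\begin{proposition}\label{P2}
Every short configuration $(g_*,\psi_*,C_*)$ on $M$ is a limit of smooth solutions of (\ref{E}), with $g\to g_*$ in $C^{1,\alpha}$ and $\psi\to\psi_*$, $C\to C_*$ uniformly.
\end{proposition}

Until Section \ref{exact}, contractions and the quantities $U,A,Q'$ refer to this configuration. Its defect is $S_*$.

Write null covectors as $\xi_l=\nu_l(U+n_l)$, with $n_l$ on the unit sphere orthogonal to $U$. Call a finite family \emph{ample} if every polynomial of degree at most three which vanishes at all the $n_l$ vanishes on the sphere. Ample families exist, and ampleness is an open condition. The tensors $\xi_l\xi_l$ of an ample family span the trace-free tensors.

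At a given point, subtract from $S_*$ a small positive multiple of $\sum\xi_l\xi_l$, summed over an ample family. The remainder is positive definite and trace-free. In a suitable orthonormal frame it therefore equals $\frac12\sum_{i,\pm}s_i(e^0\pm e^i)(e^0\pm e^i)$ with $s_i>0$. So $S_*$ is a strictly positive combination of the squares of an ample family. Since these squares span, the same is true, with smooth coefficients, at nearby points and for all nearby families of null covectors. By compactness finitely many model families suffice, and there is a uniform $\delta>0$ by which the point and the covectors may be moved.

Now take a fine cover. At the centre of each ball in turn, choose null covectors within $\delta/2$ of an appropriate model. Require their directions to differ by at least $\delta'$ from one another, and from those already chosen for overlapping doubled balls. The number of directions to be avoided is bounded, so $\delta'>0$ can be taken independent of $r$.

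Extend each covector to the gradient $\xi_j=du_j$ of a local solution of $du_j\cdot du_j=0$. The method of characteristics provides such solutions on balls of a uniform size, with uniformly bounded second derivatives. For small $r$, therefore, each $u_j$ is defined near the corresponding closed doubled ball $K_j$. Each ball carries an ample family, and $\xi_j\cdot\xi_l\ne0$ on $K_j\cap K_l$ for $j\ne l$. A partition of unity by squares gives
\begin{equation}\label{decomp}
S_*=\tfrac12\sum_ja_j^2\,\xi_j\xi_j ,
\end{equation}
with $a_j$ smooth and supported in $K_j$. Near every point there is an ample family all of whose amplitudes are non-zero.

A \emph{profile} is a real finite sum $F=\sum_kF_k(x)e^{ik\cdot\theta}$, with one angle $\theta_j$ for each phase. The coefficient $F_k$ is required to be smooth and supported in the intersection of those $K_j$ for which $k_j\ne0$. Profiles are closed under products and derivatives. We write $\langle F\rangle$ for the mean over all the angles, and $\xi_k=\sum k_j\xi_j$. On substituting $\theta_j=\lambda u_j$, the derivative $\partial$ becomes $\partial+\lambda D$, where $D=\sum\xi_j\,\partial/\partial\theta_j$.

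We shall perform only finitely many operations on profiles. The size of the multi-indices $k$ that occur is bounded independently of the normalization of the phases. Replace $u_j$ by $\kappa^ju_j$ and $a_j$ by $\kappa^{-j}a_j$, which preserves (\ref{decomp}). Let $j>l$ be the two largest indices at which $k$ is non-zero. In terms of the old covectors,
\[
\xi_k=\kappa^j\bigl(k_j\xi_j+O(1/\kappa)\bigr),\qquad
\xi_k\cdot\xi_k=\kappa^{j+l}\bigl(2k_jk_l\,\xi_j\cdot\xi_l+O(1/\kappa)\bigr).
\]
Fix $\kappa$ large. By (\ref{A}), for all the $k\neq0$ that occur and wherever $F_k$ may be non-zero,
\begin{equation}\label{nonres}
\begin{gathered}
A(\xi_k)\ \text{is invertible},\\
\xi_k\cdot\xi_k\neq0\ \text{unless $k$ has only one non-zero entry}.
\end{gathered}
\end{equation}

Our approximate solution is
\begin{align}
\tilde g&=\Bigl(1+\sum_{n=1}^4\lambda^{-n}\omega_n\Bigr)g_*+\sum_{n=0}^4\lambda^{-n-2}H_n,\nonumber\\
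\tilde\psi&=\psi_*+\sum_{n=1}^4\lambda^{-n}v_n,\qquad
C=C_*+\sum_{n=0}^4\lambda^{-n-1}c_n.\label{ansatz}
\end{align}
Here $H_n,v_n,c_n$ are profiles, the $\omega_n$ are functions of $x$ alone, and $c_0=\sum a_j\sin\theta_j$. To leading order $dC$ is
\[
p=dC_*+\sum_ja_j\xi_j\cos\theta_j .
\]
By (\ref{decomp}), $\langle pp\rangle=dC_*dC_*+S_*$. The defect therefore vanishes at order $\lambda^0$ if
\[
\R(D)H_0=\langle pp\rangle-pp ,
\]
where $\R(D)$ acts on the mode $k$ as $-\R(\xi_k)$. The modes on the right with phase $\pm\theta_j$ or $\pm2\theta_j$ are divisible by $\xi_j$. Those with phase $\theta_j\pm\theta_l$ are multiples of $\xi_j\xi_l$, which is transverse to $\xi_j\pm\xi_l$ because $\xi_j$ and $\xi_l$ are null. By (\ref{nonres}) all of them lie in the range, and $H_0$ exists.

\section{Cancelling the gravitational waves}\label{cancel}

At higher orders the errors act as sources for gravitational waves. These would leave the balls on which the phases are defined and eventually focus. The following lemma shows that they need never be emitted.

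\begin{lemma}\label{L}
For every symmetric tensor profile $F$ with $\tr\langle F\rangle=0$ there are profiles $H,v,c$ such that
\begin{equation}\label{cell}
Q'v-\R(D)H-2p\,Dc=F .
\end{equation}
\end{lemma}

Let $\pi_j$ be the projection $\pi$ belonging to $\xi_j$. Let $\Pi_jF$ be $\pi_j$ applied to the sum of the non-constant modes of $F$ that depend on $\theta_j$ alone.

Suppose first that $\langle F\rangle=0$ and that $\Pi_jF=0$ for every $j$. Take $c=0$, and for each $k\ne0$ solve $A(\xi_k)v_k=\bar F_k(\xi_k)$. Then $F_k-Q'v_k$ is transverse to $\xi_k$, and when $\xi_k$ is null its projection $\pi$ vanishes. It is therefore in the range of $\R(\xi_k)$, and (\ref{cell}) is solved.

It remains to choose $c$ so that $F+2p\,Dc$ has these two properties. By a partition of unity we may assume that $F$ is supported in a compact set on which all the amplitudes of one ample family $J$ are non-zero. Each choice below solves a surjective linear algebraic system with smooth coefficients. It can thus be made smoothly and with the required support.

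First take $c=\sum_{l\in J}\alpha_l(x)\sin\theta_l$. The mean of $2p\,Dc$ is $\sum a_l\alpha_l\xi_l\xi_l$, which can be any trace-free tensor, and all its $\Pi_j$ vanish. This removes $\langle F\rangle$.

Next take $c=f(x,\theta_j)\sin\theta_l$, where $l\in J$, $j\ne l$, and $f$ has zero mean. Then $2p\,Dc$ has zero mean, and its only non-zero projections are
\begin{equation}\label{pair}
\Pi_j=a_l\,f\,\pi_j(\xi_l\xi_l),\qquad
\Pi_l=2a_j\langle f\sin\theta_j\rangle\sin\theta_l\;\pi_l(\xi_j\xi_j).
\end{equation}
For each $j$ the tensors $\pi_j(\xi_l\xi_l)$, $l\in J$, span both polarizations. Indeed a tensor orthogonal to all of them is a quadratic form vanishing at every $n_l$. A sum of such terms therefore cancels every $\Pi_jF$ through the first expression in (\ref{pair}). The second expression leaves residues of the form $\Pi_l=\tau_l(x)\sin\theta_l$, with $l\in J$.

Finally take $c=\sum b_{jl}(x)\sin\theta_j\sin\theta_l$, summed over unordered pairs in $J$. By (\ref{pair}) the residues can be removed if the map
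\begin{equation}\label{tie}
(b_{jl}=b_{lj})\longmapsto\Bigl(\sum_{l\in J}b_{jl}\,a_l\,\pi_j(\xi_l\xi_l)\Bigr)_{j\in J}
\end{equation}
is onto. Consider a tuple of polarization tensors orthogonal to its range, and divide the $j$th by $a_j\nu_j^2$. We obtain quadratic forms $\varepsilon_j$ on $U^\perp$ satisfying
\[
\varepsilon_j(n_j,\,\cdot\,)=0,\qquad \varepsilon_j(n_l,n_l)=-\varepsilon_l(n_j,n_j).
\]
The rows of the antisymmetric matrix $\varepsilon_j(n_l,n_l)$ are restrictions of quadratic forms to the set $\{n_l\}$, and hence so are its columns. By ampleness the matrix is the restriction of a unique antisymmetric function $B(x,y)$, homogeneous and quadratic in each argument, with $B(n_j,y)=\varepsilon_j(y,y)$.

The components of $\partial_yB(x,y)|_{y=x}$ are homogeneous cubics vanishing at every $n_j$, so they vanish identically. Thus $B(x,y)$ is unchanged when a multiple of $x$ is added to $y$. By antisymmetry it is also unchanged when a multiple of $y$ is added to $x$. It follows that
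\[
B(x,y)=B(x,x+y)=B(-y,x+y)=B(-y,x)=B(y,x)=-B(x,y).
\]
Hence $B=0$, every $\varepsilon_j$ vanishes, and (\ref{tie}) is onto. This proves the lemma.

\medskip
Now expand the defect of (\ref{ansatz}) in powers of $1/\lambda$. For $n\ge1$ the coefficient of $\lambda^{-n}$ is the profile
\[
Q'v_n-\R(D)H_n-2p\,Dc_n+\nabla\nabla\omega_n+\tfrac12(\Box\omega_n)g_*+\omega_nV+F^{(n)} .
\]
Here $V$ is a profile determined at order zero, and $F^{(n)}$ depends only on earlier orders. We first solve the linear wave equation
\[
3\Box\omega_n+\tr\langle V\rangle\,\omega_n+\tr\langle F^{(n)}\rangle=0
\]
on $M$, with zero initial data. Lemma \ref{L} then supplies $H_n,v_n,c_n$ which make the whole coefficient vanish. We do this for $n=1,\dots,4$.

Call a family of fields \emph{tame} if, for every $i\ge0$, its $i$th derivatives are $O(\lambda^i)$. Profiles are tame, and Taylor's theorem shows that
\begin{equation}\label{resid}
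\lambda^5S(\tilde g,\tilde\psi,C)\quad\text{is tame}.
\end{equation}
By inspection of (\ref{ansatz}), so are
\begin{equation}\label{tame}
\begin{gathered}
\lambda(\tilde g-g_*),\quad \partial\tilde g,\quad\partial^2\tilde g,\quad\lambda(\tilde\psi-\psi_*),\quad\partial\tilde\psi,\\
\lambda(dC-p),\quad\partial\partial C-\lambda Dp,\quad\Box_{\tilde g}C .
\end{gathered}
\end{equation}
The last of these is tame because the phases are null, so that $D\cdot Dc_0=0$.

\section{Exact solutions}\label{exact}

We keep $C$ as in (\ref{ansatz}) and solve a Cauchy problem for $g=\tilde g+\gamma$ and $\psi$. Following DeTurck \cite{DeTurck}, put $W^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\tilde\Gamma^\mu_{\alpha\beta})$ and consider
\begin{equation}\label{reduced}
S_{\mu\nu}+\nabla_{(\mu}W_{\nu)}=0,\qquad
A^{\mu\nu\sigma}(\psi,g)\nabla_\mu\psi_\sigma=(\Box_gC)\nabla^\nu C .
\end{equation}
The second equation expresses conservation of the total stress tensor. By (\ref{resid}) and the Bianchi identity, $(\tilde g,\tilde\psi)$ satisfies both equations up to $\lambda^{-4}$ times a tame error.

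At $t=0$ take $\gamma=\partial_t\gamma=0$. The constraints $\bar S^{0\mu}=0$ involve no second time derivatives of $g$, so they are four algebraic equations for $\psi$. Their Jacobian $A(dt)$ is uniformly invertible. By (\ref{resid}) they have a solution for which $\lambda^5(\psi-\tilde\psi)$ is tame, and we take this as the initial value.

The first equation in (\ref{reduced}) is a wave equation. It equates $g^{\alpha\beta}\tilde\nabla_\alpha\tilde\nabla_\beta\gamma$ to a smooth function of $\gamma$, $\tilde\nabla\gamma$ and $\psi-\tilde\psi$. Its coefficients involve only $\tilde g$, its curvature, $\tilde\psi$ and $dC$, and these are tame.

The second equation contains one large term, which comes from $\partial\partial C$. Put $\sigma^{\alpha\beta}=g^{\alpha\beta}-\tilde g^{\alpha\beta}$. By (\ref{tame}), when the equation for $(\tilde g,\tilde\psi)$ is subtracted, the only term linear in the perturbation whose coefficient is not tame is
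\begin{equation}\label{large}
\lambda\,\sigma^{\alpha\beta}(D_\alpha p_\beta)\,p^\nu .
\end{equation}
The profile $(D_\alpha p_\beta)p^\nu$ has zero mean, since $Dp$ contains only sines and $p$ only cosines and a constant. By (\ref{nonres}) there is a profile $Z$ with
\[
A^{\mu\nu\tau}(\psi_*,g_*)\,D_\mu Z_{\alpha\beta\tau}=(D_\alpha p_\beta)\,p^\nu .
\]
Write $\psi_\tau=\tilde\psi_\tau+\sigma^{\alpha\beta}Z_{\alpha\beta\tau}+w_\tau$. The fast derivative of $Z$ cancels (\ref{large}). The first derivatives of $\sigma$ which appear are controlled by the wave equation for $\gamma$. The difference $A(\psi,g)-A(\psi_*,g_*)$ is $\lambda^{-1}$ times a tame field, plus a tame multiple of $(\gamma,w)$. It therefore contributes only linear terms with tame coefficients and quadratic terms with one factor of $\lambda$.

Put the wave equation into first order symmetric form in the usual way \cite{FM}. For $y=(\gamma,\partial\gamma,w)$ we obtain
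\begin{equation}\label{system}
\mathcal A^\mu(x,y)\partial_\mu y=\mathcal B(x,y)y+\lambda\,\mathcal Q(x,y)(y,y)+\lambda^{-4}\mathcal F(x).
\end{equation}
For small $y$ the matrices $\mathcal A^\mu$ are symmetric, and $\mathcal A^0$ is uniformly positive by (\ref{A}). All the coefficients and their $y$-derivatives are tame. By (\ref{tame}), $\partial_x\mathcal A(x,0)$ is tame as well.

A symmetric hyperbolic system with smooth data on a closed manifold has a smooth solution. This continues as long as it is bounded in $C^1$ and stays in a compact part of the domain of hyperbolicity \cite{Taylor}.

To obtain the bound, stretch all lengths and times by $\lambda$, and put $\tau=\lambda t$. Tame fields now have bounded derivatives of every order, and all derivatives of $\mathcal A(x,0)$ are $O(1/\lambda)$. The right side of (\ref{system}) is divided by $\lambda$. The stretched slices have uniformly bounded geometry, so the Sobolev and product inequalities hold with constants independent of $\lambda$. Their volume is $O(\lambda^3)$.

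Let $E$ be the $H^3$ norm of $y$ on a stretched slice, weighted with $\mathcal A^0$. It controls the $C^1$ norm. While $E$ is small, the standard energy estimate gives
\[
\frac{dE}{d\tau}\le b\Bigl((\lambda^{-1}+E)E+\lambda^{-7/2}\Bigr),\qquad E(0)\le b\lambda^{-7/2},
\]
with $b$ independent of $\lambda$. As long as $E\le1/\lambda$ and $\tau\le\lambda T$, Gronwall's inequality gives $E=O(\lambda^{-5/2})$. For large $\lambda$ this improves the assumed bound, so a smooth solution exists on all of $M$. In the original variables $y=O(\lambda^{-5/2})$ and $\partial y=O(\lambda^{-3/2})$. In particular $g-\tilde g\to0$ in $C^2$ and $\psi-\tilde\psi\to0$ uniformly.

It remains to check the gauge. The second equation in (\ref{reduced}) and the Bianchi identity give $\nabla^\mu\bar S_{\mu\nu}=0$. The first then gives $\Box W_\nu+R_{\nu\sigma}W^\sigma=0$. Initially $W=0$, and the constraints together with the first equation imply $\partial_tW=0$ there. Hence $W=0$ and $S=0$ throughout $M$.

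Since $\tilde g\to g_*$ in $C^{1,\alpha}$, while $\tilde\psi\to\psi_*$ and $C\to C_*$ uniformly, Proposition \ref{P2} is proved. Together with Proposition \ref{P1} it yields Theorems \ref{T1} and \ref{T2}.

\medskip
Two simple observations show that the form of these theorems is forced. For any solution of (\ref{E}), the tensor
\begin{equation}\label{rank}
\Ric-\tfrac12(\rho-P)g=h\,UU-dC\,dC
\end{equation}
has rank at most two. The matrix $R^\mu{}_\nu$ therefore has a repeated eigenvalue everywhere, and this property is preserved by $C^2$ limits. A metric with four distinct Ricci eigenvalues at some point of $K$ is not such a limit. \emph{Thus $C^{1,\alpha}$ cannot be replaced by $C^2$.}

Suppose next that the metric is exactly Einstein. The left side of (\ref{rank}) is then a multiple of $g$, and by its rank it must vanish. So $\rho-P=2\Lambda$ and $dC=\pm\sqrt h\,U$. Since $dP/d\rho<1$ the density is constant, and $U$ is a unit gradient, hence geodesic and irrotational. \emph{Thus, for our fluids, Gibbons' solutions are the only ones with an Einstein metric.} His conditions cannot be relaxed at all if the metric is kept fixed, yet by Theorem \ref{T1} an arbitrarily small change of metric frees the density completely.

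\section{Conclusion}

Convergence in $C^1$ to a smooth metric implies convergence of geodesics. No measurement of finite accuracy, made with clocks and freely falling particles in a bounded part of a globally hyperbolic universe, can therefore exclude equations (\ref{E}). A cosmological constant is only one of the things they imitate. They imitate any expansion history, a warp drive or a traversable wormhole equally well, with a fluid of nearly constant density. The constraint (\ref{rank}) is visible only in tidal forces, on scales which may be made arbitrarily short.

The proof does not cover dust or stiff matter, since for these the definiteness of (\ref{A}) fails. It makes no statement about infinite times. Nor does it apply if (\ref{E}) is supplemented by $\Box C=0$, or by Pryce's requirement that matter be created moving along $\nabla C$. Our solutions are not constructed to obey either condition. Any large-scale prediction of a theory of matter creation with such a fluid must come from an additional law of this kind, because the gravitational equations alone make none.

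\end{document}
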